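# A Short Proof of the Equivalence Theorem for Acyclic Graphical Continuous Lyapunov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Améndola, Boege, Hollering and Misra determined when two directed acyclic graphs define the same graphical continuous Lyapunov model with uncorrelated noise. They gave one criterion in terms of induced 4-node subgraphs and another in terms of super-covered edge flips. We prove both by elementary linear algebra. A rank-two correction of the drift matrix reverses an edge without changing the covariance matrix, and the zero pattern of this correction decides whether the flip preserves the model. The proof needs neither algebraic geometry nor an enumeration of 4-node models, and every step can be checked by hand.

## 1. Introduction

When a dynamical system is observed only in equilibrium, its causal structure has to be recovered from its stationary distribution. The basic linear example is the Ornstein–Uhlenbeck process

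$$\mathrm d\mathbb X(t)=M\mathbb X(t)\,\mathrm dt+D\,\mathrm d\mathbb W(t),$$

where $\mathbb W$ is a standard Brownian motion, $D$ is invertible, and $M$ is *stable*, meaning that its eigenvalues lie in the open left half-plane. The stationary law is a centered Gaussian whose covariance matrix satisfies

$$M\Sigma+\Sigma M^T+DD^T=0. \tag{1}$$

Fitch [6] and Varando and Hansen [9] proposed to let a directed graph $\mathcal G$ prescribe the zeros of $M$. The resulting covariance matrices form the *graphical continuous Lyapunov model* $\mathcal M_{\mathcal G}$.

For directed acyclic graphs (DAGs) and diagonal $D$, Améndola, Boege, Hollering and Misra [1] characterized the pairs of graphs with the same model. Their two criteria correspond to the theorems of Verma and Pearl [10] and Chickering [4] on Bayesian networks.

### Summary of the Main Contributions

We give a short, self-contained proof of both criteria. The only earlier proof we know is the one in [1]. It describes the models by determinantal equations, reduces edge flips to almost-complete graphs, and treats those using parameter identifiability, irreducibility and dimension. For the converse it relies on a computation which classifies the models of all 543 DAGs on four nodes.

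Here both directions follow from one explicit formula for the drift matrix after a flip (Proposition 4.2), together with one identity for the 3-node path. The only numerical input is three integer matrices of size at most three. The 4-node classification becomes a consequence of the theorem.

Several ideas come from earlier work. The induction on the number of reversed edges is Chickering's [4] and is also used in [1]. The description of all drift matrices with a given covariance through skew-symmetric matrices is classical [2]; see also [5]. For almost-complete graphs, our correction matrix is proportional to the kernel vector built from minors in the proof of [1, Lemma 4.12]. We write it in factored form, which lets us apply it directly to any DAG and use it for necessity as well. Block-diagonal test matrices and 4-node configurations related to those in Lemma 4.5 appear in [7], in the study of parameter identifiability for graphs with 2-cycles.

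### Outline

Section 2 defines the models and proves three basic facts about them. Section 3 states the theorem, and Section 4 proves it. Section 5 recovers the 4-node classification and comments on the hypotheses.

## 2. Graphical Continuous Lyapunov Models

### 2.1. Definition of the Model

All graphs are directed and contain every self-loop. Loops are disregarded when we speak of parents, children, adjacency, cycles or flips. The vertex set is $V$ and $n=|V|$. We write $\mathcal G[K]$ for the subgraph induced on $K\subseteq V$ and $\Sigma_K$ for the corresponding principal submatrix. A *trek* between $i$ and $j$ is a pair of directed paths, possibly of length zero, from a common *top* vertex to $i$ and to $j$. A matrix $M=(m_{ji})$ is *supported on* $\mathcal G$ if $m_{ji}\ne0$ only when $i\to j$ belongs to the edge set $E(\mathcal G)$.

We assume throughout that $D$ is diagonal. The substitution $(M,\Sigma)\mapsto(D^{-1}MD,\;2D^{-1}\Sigma D^{-1})$ preserves supports and does not depend on the graph. It turns (1) into

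$$M\Sigma+\Sigma M^T=-2I, \tag{2}$$

so it suffices to treat this equation. We call $M$ a *drift* of a positive definite matrix $\Sigma$ if (2) holds, and we set

$$\mathcal M_{\mathcal G}=\{\Sigma \text{ positive definite}:\ \Sigma\text{ has a drift supported on }\mathcal G\}.$$

We use Lyapunov's theorem [8, Section 2.2] in the following form. Every drift of a positive definite matrix is stable, so stability need not be imposed in the definition. Conversely, for stable $M$ the linear equation (2) has the unique solution

$$\Sigma=2\int_0^\infty e^{tM}e^{tM^T}\,\mathrm dt, \tag{3}$$

which is positive definite. As the solution of a nonsingular linear system, it depends continuously on $M$. A matrix supported on a DAG is lower triangular in any topological order, so it is stable exactly when its diagonal entries are negative.

### 2.2. Basic Properties

The three parts of the next lemma are known from [5], [9] and [1], respectively. We include short proofs.

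**Lemma 2.1.** *Let $\mathcal G$ be a DAG.*

(a) *For each ordering of $V$, a positive definite matrix has at most one lower triangular drift.*

(b) *If $\Sigma\in\mathcal M_{\mathcal G}$ and there is no trek between $i$ and $j$, then $\sigma_{ij}=0$.*

(c) *For $K\subseteq V$, a matrix $S$ lies in $\mathcal M_{\mathcal G[K]}$ if and only if the block-diagonal matrix $S\oplus I$ lies in $\mathcal M_{\mathcal G}$. In particular, $\mathcal M_{\mathcal G}$ determines $\mathcal M_{\mathcal G[K]}$.*

*Proof.* (a) The difference $Z$ of two such drifts satisfies $Z\Sigma+\Sigma Z^T=0$. Let $\Sigma=LL^T$ be the Cholesky factorization. Multiplying by $L^{-1}$ on the left and $L^{-T}$ on the right shows that $L^{-1}ZL$ is skew-symmetric. It is also lower triangular, hence zero.

(b) The entry $(e^{tM})_{ik}$ vanishes unless there is a directed path from $k$ to $i$. Hence the $(i,j)$ entry of the integrand in (3) is zero.

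(c) If $M$ is a drift of $S$, then $M\oplus(-I)$ is a drift of $S\oplus I$. If $M$ is a drift of $S\oplus I$, then the $K\times K$ block of (2) says that $M_K$ is a drift of $S$. ∎

**Example 2.2.** On each of the graphs $1\to2$, $\;1\to2\to3$ and $1\leftarrow2\to3$, take the matrix $M$ with $-1$ on the diagonal and $2$ on every other edge. The respective solutions of (2) are

$$\begin{pmatrix}1&1\\1&3\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&3&4\\1&4&9\end{pmatrix},\qquad
\begin{pmatrix}3&1&2\\1&1&1\\2&1&3\end{pmatrix}.$$

The upper right entries of their inverses are $-\tfrac12$, $\tfrac17$ and $-\tfrac13$. Together with the matrix $(1)$ for a single vertex, this shows:

> (∗) If a graph consists of one trek on at most three distinct vertices, with endpoints $i$ and $j$, then its model contains a matrix $S$ with $S_{ij}\neq0$ and $(S^{-1})_{ij}\ne0$.

## 3. Main Results

We write $\mathcal G\sim\mathcal H$ if $\mathcal M_{\mathcal G}=\mathcal M_{\mathcal H}$, and call such graphs *model equivalent*. To *flip* an edge is to reverse its direction.

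**Definition 3.1** ([1, Definition 3.6]). An edge $a\to b$ of a DAG is *super-covered* if

1. $\operatorname{pa}(b)=\operatorname{pa}(a)\cup\{a\}$ and $\operatorname{ch}(a)=\operatorname{ch}(b)\cup\{b\}$;
2. every parent of $b$ has an edge to every child of $a$;
3. every other vertex is either adjacent to both $a$ and $b$, or joined by a trek to neither.

The following statement combines Theorems 3.3 and 3.7 of [1].

**Theorem 3.2.** *Let $\mathcal G$ and $\mathcal H$ be DAGs on $V$, and let $\delta=|E(\mathcal G)\setminus E(\mathcal H)|$. The following are equivalent.*

(i) *$\mathcal G\sim\mathcal H$.*

(ii) *$\mathcal G$ and $\mathcal H$ have the same skeleton, and $\mathcal G[K]\sim\mathcal H[K]$ for all $K\subseteq V$ with $|K|=\min(4,n)$.*

(iii) *A sequence of exactly $\delta$ super-covered edge flips turns $\mathcal G$ into $\mathcal H$.*

(iv) *Some sequence of super-covered edge flips turns $\mathcal G$ into $\mathcal H$.*

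The minimum in (ii) only serves to include $n\le3$, where there are no 4-node subgraphs. The theorem also yields an explicit description of the equivalence classes.

**Corollary 3.3.** *The super-covered edges of a DAG $\mathcal G$ form vertex-disjoint directed paths, say with vertex sets $B_1,\dots,B_s$. The DAGs equivalent to $\mathcal G$ are obtained by permuting the labels within each $B_k$, and there are $|B_1|!\cdots|B_s|!$ of them. In particular, $\mathcal G$ is the only DAG with its model if and only if it has no super-covered edge.*

## 4. Proofs

We first restate Definition 3.1 in local terms. We then compute the effect of a single flip on the drift, which shows that super-covered flips preserve the model. The same formula, with a calculation on three nodes, supplies the obstructions needed for the converse.

### 4.1. A Local Description of Super-Covered Edges

Given an edge $a\to b$ of a DAG, let $P$ be the set of common parents of $a$ and $b$, let $C$ be the set of their common children, and let $R$ be the set of other vertices adjacent to neither. The letters $p,c,r$ always denote elements of $P,C,R$. The next lemma is an explicit form of [1, Lemma 4.16].

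**Lemma 4.1.** *The edge $a\to b$ is super-covered if and only if*

- (S1) *$V=P\cup\{a,b\}\cup C\cup R$;*
- (S2) *$p\to c$ is an edge for all $p\in P$ and $c\in C$;*
- (S3) *there is no edge of the form $r\to p$, $\;p\to r$ or $c\to r$.*

*In this case no edge enters $Q=P\cup\{a,b\}$ from outside, and there is no trek between $Q$ and $R$.*

*Proof.* Condition 1 of Definition 3.1 is (S1). Given (S1), condition 2 is (S2), and condition 3 says that there is no trek between $R$ and $\{a,b\}$. An edge listed in (S3) would give such a trek, namely $r\to p\to a$, $\;r\leftarrow p\to a$ or $a\to c\to r$.

Conversely, (S1), (S3) and acyclicity imply that $Q$ is closed under taking parents and $Q\cup C$ is closed under taking children. A trek with one endpoint in $Q$ therefore has its top in $Q$ and its other endpoint in $Q\cup C$. ∎

### 4.2. The Drift After an Edge Flip

Let $a\to b$ be an edge of a DAG $\mathcal G$, and suppose we are given a topological order in which $a$ immediately precedes $b$. Let $\mathcal H$ be the result of flipping this edge. Exchanging $a$ and $b$ in the order gives a topological order of $\mathcal H$, so $\mathcal H$ is a DAG. Let $Q$ be the set of vertices up to and including $b$ in the given order.

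For positive definite $\Sigma$, let $x,y\in\mathbb R^V$ be the columns of $(\Sigma_Q)^{-1}$ indexed by $a$ and $b$, extended by zeros. Define

$$u=\Sigma x,\qquad v=\Sigma y,\qquad N=N(\Sigma)=uy^T-vx^T .$$

On $Q$, the vectors $u$ and $v$ agree with the unit vectors $e_a$ and $e_b$. Hence

$$N_{ji}=u_jy_i-v_jx_i=0\qquad\text{if } i\notin Q,\ \text{ or } j\in Q\setminus\{a,b\},\ \text{ or } \Sigma_{j,Q}=0. \tag{4}$$

**Proposition 4.2.** *We have $\mathcal M_{\mathcal G}\subseteq\mathcal M_{\mathcal H}$ if and only if $N(\Sigma)$ is supported on $\mathcal G\cup\mathcal H$ for every $\Sigma\in\mathcal M_{\mathcal G}$.*

*Proof.* Let $\Sigma\in\mathcal M_{\mathcal G}$, with drift $M$ supported on $\mathcal G$. The matrix $N\Sigma=uv^T-vu^T$ is skew-symmetric, so $M+tN$ is a drift of $\Sigma$ for every real $t$. We have $N_{ba}=-x_a$, and $x_a>0$ because it is a diagonal entry of $(\Sigma_Q)^{-1}$. Thus

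$$M'=M+\frac{m_{ba}}{x_a}\,N$$

is a drift of $\Sigma$ whose $(b,a)$ entry is zero. By (4), its only possible non-zero entry above the diagonal is in position $(a,b)$. So $M'$ is lower triangular in the order with $a$ and $b$ exchanged.

Any drift of $\Sigma$ supported on $\mathcal H$ is also lower triangular in that order, so it equals $M'$ by Lemma 2.1(a). Therefore

$$\Sigma\in\mathcal M_{\mathcal H}\iff M'\text{ is supported on }\mathcal H\iff m_{ba}N\text{ is supported on }\mathcal G\cup\mathcal H .$$

This proves the "if" part. It also proves the "only if" part for those $\Sigma$ with $m_{ba}\ne0$. The remaining $\Sigma$ follow by letting $m_{ba}\to0$, since this entry does not affect stability and $N$ depends continuously on $M$. ∎

**Corollary 4.3.** *Flipping a super-covered edge $a\to b$ of a DAG $\mathcal G$ gives a DAG $\mathcal H$ with $\mathcal G\sim\mathcal H$.*

*Proof.* By Lemma 4.1 there is a topological order that begins with $P,a,b$, so the construction above applies with $Q=P\cup\{a,b\}$. For $\Sigma\in\mathcal M_{\mathcal G}$, Lemmas 4.1 and 2.1(b) give $\Sigma_{R,Q}=0$. By (4), $N_{ji}\neq0$ then requires

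$$i\in P\cup\{a,b\}\qquad\text{and}\qquad j\in\{a,b\}\cup C.$$

By (S2), every such $i\to j$ is an edge of $\mathcal G\cup\mathcal H$. Hence $\mathcal M_{\mathcal G}\subseteq\mathcal M_{\mathcal H}$.

Conditions (S1)–(S3) do not involve the direction of the edge between $a$ and $b$. So $b\to a$ is super-covered in $\mathcal H$, which gives the opposite inclusion. ∎

### 4.3. Obstructions on Three and Four Nodes

**Lemma 4.4.** *The four orientations of the path $1-2-3$ have four different models.*

*Proof.* Let $\Sigma$ have a drift $M$ supported on $1\to2\to3$, and put $d_i=-m_{ii}>0$. The entries $(1,1)$, $(2,2)$, $(1,3)$ and $(2,3)$ of (2) read

$$\begin{aligned}
d_1\sigma_{11}&=1, & m_{21}\sigma_{12}&=d_2\sigma_{22}-1,\\
m_{32}\sigma_{12}&=(d_1+d_3)\sigma_{13}, & (d_2+d_3)\sigma_{23}&=m_{21}\sigma_{13}+m_{32}\sigma_{22}.
\end{aligned}$$

Multiplying the last equation by $\sigma_{12}$ and substituting the other three gives

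$$(d_2+d_3)(\sigma_{12}\sigma_{23}-\sigma_{13}\sigma_{22})=\sigma_{13}\Big(\frac{\sigma_{22}}{\sigma_{11}}-1\Big). \tag{5}$$

Exchange the indices $1$ and $3$ in the second matrix of Example 2.2. For the resulting matrix, (5) would say $d_2+d_3=-\tfrac23$, which is impossible. So the model of $1\to2\to3$ is not invariant under this exchange, and hence differs from the model of $1\leftarrow2\leftarrow3$.

The models of $1\leftarrow2\to3$ and $1\to2\leftarrow3$ are invariant under the exchange, so they differ from those two. They also differ from each other: the first contains a matrix with $\sigma_{13}\ne0$ by Example 2.2, and the second does not by Lemma 2.1(b). ∎

For unit variances, (5) reduces to the conditional independence noticed in [3, Section 4.5].

**Lemma 4.5.** *Let $\mathcal G$ be a DAG on four nodes with an edge $a\to b$ for which (S2) or (S3) fails. If $\mathcal H$ is obtained by flipping this edge, then $\mathcal G\not\sim\mathcal H$.*

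*Proof.* The two remaining vertices are as in one row of the following table.

| Failure | Topological order | $T$ | $T'$ | $i$ | $j$ |
|---|---|---|---|---|---|
| $p\to c$ is absent | $p,a,b,c$ | $p\to a$ | $b\to c$ | $p$ | $c$ |
| $r\to p$ is present | $r,p,a,b$ | $r\to p\to a$ | $b$ | $r$ | $b$ |
| $p\to r$ is present | $p,r,a,b$ | $r\leftarrow p\to a$ | $b$ | $r$ | $b$ |
| $c\to r$ is present | $a,b,c,r$ | $a$ | $b\to c\to r$ | $a$ | $r$ |

In every row, $T$ is a trek of $\mathcal G$ from $i$ to $a$ on the vertices preceding $b$, and $T'$ is a trek from $b$ to $j$ on the other vertices. Moreover, $i\to j$ is not an edge of $\mathcal G\cup\mathcal H$.

Choose $S\in\mathcal M_T$ and $S'\in\mathcal M_{T'}$ as in (∗). The direct sum of their drifts shows that $\Sigma=S\oplus S'$ lies in $\mathcal M_{\mathcal G}$. Since $\Sigma_Q=S\oplus(S'_{bb})$, we have $x_i=(S^{-1})_{ia}$ and $y=e_b/S'_{bb}$. In particular $y_i=0$, and so

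$$N_{ji}=-v_jx_i=-\frac{S'_{jb}}{S'_{bb}}\,(S^{-1})_{ia}\ne0 .$$

Proposition 4.2 gives $\mathcal M_{\mathcal G}\not\subseteq\mathcal M_{\mathcal H}$. ∎

### 4.4. Proofs of the Main Results

*Proof of Theorem 3.2.* The implication (iii)⇒(iv) is trivial, and (iv)⇒(i) follows from Corollary 4.3.

(i)⇒(ii). By Lemma 2.1(c), $\mathcal G[K]\sim\mathcal H[K]$ for all $K$. The model of a 2-node DAG contains a non-diagonal matrix exactly when the two nodes are adjacent, by Lemma 2.1(b) and Example 2.2. Hence the skeletons agree.

(ii)⇒(iii). We use induction on $\delta$. If $\delta=0$, then $\mathcal G=\mathcal H$, so assume $\delta>0$. Call an edge of $\mathcal G$ *reversed* if it has the opposite direction in $\mathcal H$. By Lemma 2.1(c), $\mathcal G[K]\sim\mathcal H[K]$ whenever $|K|\le4$. Lemma 4.4 therefore shows:

> (†) No reversed edge lies on an induced 3-node path of the skeleton.

Fix a topological order of $\mathcal G$, and choose a reversed edge $a\to b$ whose endpoints are as close as possible in this order. We claim that it is super-covered.

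By (†), every other vertex is adjacent to both $a$ and $b$ or to neither. Let $k$ be adjacent to both. The path $b\to k\to a$ cannot occur, since $\mathcal G$ is acyclic. The path $a\to k\to b$ cannot occur either: by the choice of $a\to b$ neither of its edges would be reversed, so they would form a cycle with $b\to a$ in $\mathcal H$. Thus $k\in P\cup C$, and (S1) holds.

Suppose that (S2) or (S3) fails, and let $K$ consist of $a$, $b$ and two vertices that witness the failure. Every edge of $\mathcal G[K]$ other than $a\to b$ lies on an induced 3-node path:

- If (S2) fails, the paths are $p-a-c$ and $p-b-c$. They are induced because $c\to p$ would close a cycle.
- If (S3) fails, the paths are $r-w-a$ and $r-w-b$, where $w$ is the witness in $P\cup C$.

By (†), $\mathcal H[K]$ is obtained from $\mathcal G[K]$ by flipping $a\to b$ alone. Lemma 4.5 then contradicts $\mathcal G[K]\sim\mathcal H[K]$. This proves the claim.

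By Corollary 4.3, flipping $a\to b$ gives a DAG $\mathcal G'\sim\mathcal G$. By Lemma 2.1(c), the pair $\mathcal G',\mathcal H$ again satisfies (ii). It has $\delta-1$ reversed edges, so the induction hypothesis completes the proof. ∎

*Proof of Corollary 3.3.* Two distinct super-covered edges $a\to b$ and $a\to b'$ would force both $b\to b'$ and $b'\to b$. Two with a common head are excluded in the same way. So the super-covered edges form vertex-disjoint directed paths.

By (S1), flipping a super-covered edge $a\to b$ has the same effect as applying the transposition $\tau=(a\ b)$ to the labels. For a permutation $\pi$, the super-covered edges of $\pi\mathcal G$ are the images of those of $\mathcal G$, and flipping $\pi(a)\to\pi(b)$ yields $\pi\tau\mathcal G$. By Theorem 3.2, the class of $\mathcal G$ is therefore its orbit under the group generated by these transpositions, which is $\operatorname{Sym}(B_1)\times\dots\times\operatorname{Sym}(B_s)$. The stabilizer is trivial, because each $\mathcal G[B_k]$ has only one topological order. ∎

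## 5. Discussion

### 5.1. The classification on four nodes

The seven types of non-identifiable 4-node DAGs in [1, Figure 1] can now be read off from Lemma 4.1. One starts with a super-covered edge and places the other two vertices in $P$, $C$ or $R$. Corollary 3.3 gives the class sizes.

| Type | The other two vertices | Labeled DAGs | Class size |
|---|---|---|---|
| I | $r\to c$ | 24 | 2 |
| II | both in $C$, non-adjacent | 12 | 2 |
| III | both in $P$, non-adjacent | 12 | 2 |
| IV | both in $P\cup C$, adjacent | 24 | 24 |
| V | one in $R$ and one in $P\cup C$, non-adjacent | 24 | 6 |
| VI | both in $R$, adjacent | 12 | 4 |
| VII | both in $R$, non-adjacent | 12 | 2 |

These 120 DAGs fall into 38 classes. Of the 543 DAGs on four nodes, 423 are therefore identifiable, and there are 461 distinct models. Both numbers agree with [1, Table 1].

Each instance of (S1)–(S3) involves at most two vertices besides $a$ and $b$. So a DAG with $n\ge4$ is identifiable exactly when each non-loop edge lies in an induced 4-node subgraph in which *that edge* is not super-covered. The identifiability test of [1, Theorem 3.4] should be read in this way, since the isomorphism types of the subgraphs alone do not give the stated criterion. For example, take the DAG with edges $1\to3$, $\;2\to3$ and $k\to5$ for $k=1,\dots,4$. No edge satisfies (S1), so it is identifiable. Yet the three induced 4-node subgraphs containing $3\to5$ have types III, I and I.

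### 5.2. The role of the hypotheses

The proof of Proposition 4.2 works for any invertible $D$ in (1), since $N(\Sigma)$ does not depend on $D$. Uncorrelated noise enters when we determine the zeros of $N$ and when we pass to induced subgraphs. Acyclicity is used more heavily, because the formula for $N$ rests on a topological order. The extensions to correlated noise and to simple cyclic graphs, posed as a problem in [1], are not settled here.
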